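\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\title[LCK manifolds of Calabi--Yau type]{Locally conformally K\"ahler manifolds of Calabi--Yau type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Ric}{Ric}
\newcommand{\dbar}{\bar\partial}
\newcommand{\tX}{\widetilde X}
\newcommand{\tom}{\widetilde\omega}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{que}[thm]{Question}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{say}[thm]{}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We prove that a compact locally conformally K\"ahler manifold with vanishing first Bott--Chern class admits either a K\"ahler metric or a Vaisman metric. The same conclusion holds whenever the anticanonical bundle has a semipositive singular metric with trivial multiplier ideal, for example, when the manifold underlies a kawamata log terminal Calabi--Yau pair. It fails for log canonical pairs. As an application, a compact locally conformally K\"ahler manifold of dimension at least four with a holomorphic symplectic form is K\"ahler.
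\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec1}

Let $X$ be a compact connected complex manifold of dimension $n\geq 2$. A Hermitian metric $\omega$ on $X$ is {\em locally conformally K\"ahler} ({\em LCK}, for short) if
$$
d\omega=\theta\wedge\omega
$$
for a closed real one-form $\theta$, called the {\em Lee form}. If $\theta$ is exact, then $\omega$ is conformal to a K\"ahler metric. Otherwise $\omega$ is called {\em strict}, and $X$ has no K\"ahler metric (see \cite{vaisman}). An LCK metric is {\em Vaisman} if its Lee form is nonzero and parallel. Vaisman manifolds are quotients of K\"ahler cones, and their geometry is much better understood than that of general LCK manifolds (see \cite{ov}).

Recall that $c_1^{BC}(X)=0$ means that $K_X$ has a smooth Hermitian metric with zero curvature. This holds, for example, when $K_X$ is trivial. The classification of Calabi--Yau manifolds in LCK geometry depends on the following question, which is studied in \cite{bo}.

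\begin{que}\label{que1}
Assume that $X$ has a strict LCK metric and that $c_1^{BC}(X)=0$. Does $X$ admit a Vaisman metric?
\end{que}

We answer it affirmatively under a weaker assumption.

\begin{thm}\label{main}
Let $X$ be a compact complex manifold with a strict LCK metric $\omega$. Assume that $-K_X$ has a singular Hermitian metric with semipositive curvature current and trivial multiplier ideal sheaf. Then $X$ admits a Vaisman metric whose Lee form is cohomologous to that of $\omega$.
\end{thm}

No relation between $\omega$ and the metric on $-K_X$ is required. In particular, Theorem \ref{main} applies as soon as some Hermitian metric on $X$ has semipositive Chern--Ricci form.

Istrati proved that a compact Vaisman manifold with $c_1^{BC}=0$ has torsion canonical bundle and is quasi-regular, that is, the leaves of its canonical foliation are elliptic curves (see \cite{istrati2}). Thus we obtain:

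\begin{cor}\label{cor-cy}
Let $X$ be a compact complex manifold with a strict LCK metric such that $c_1^{BC}(X)=0$. Then $X$ is a quasi-regular Vaisman manifold and $K_X$ is torsion.
\end{cor}

Singular metrics allow us to treat pairs.

\begin{cor}\label{cor-klt}
Let $X$ be a compact complex manifold with a strict LCK metric. Let $\Delta$ be an effective $\mathbb Q$-divisor such that $(X,\Delta)$ is kawamata log terminal and $K_X+\Delta\sim_{\mathbb Q}0$. Then $X$ admits a Vaisman metric.
\end{cor}

This is false for log canonical pairs (see Example \ref{ex-lc}). Here is another application.

\begin{cor}\label{cor-symp}
Let $X$ be a compact LCK manifold of dimension at least four with a closed nondegenerate holomorphic two-form. Then $X$ is K\"ahler.
\end{cor}

The second half of the proof of Theorem \ref{main} also gives a criterion with no curvature assumption.

\begin{thm}\label{criterion}
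Let $X$ be a compact LCK manifold with Lee form $\theta$. Let $Z$ be a holomorphic vector field whose complex flow preserves a smooth positive volume form $\mu$. If $\int_X\theta(Z)\,d\mu\neq 0$, then $X$ admits a Vaisman metric.
\end{thm}

\begin{rem}[Earlier work]
Compact Vaisman surfaces were classified by Belgun \cite{belgun}. In arbitrary dimension, Barbaro and Otiman \cite{bo} answered Question \ref{que1} affirmatively for the known classes of LCK manifolds, for left-invariant structures on solvmanifolds, and when the LCK metric is itself Chern--Ricci flat and Gauduchon.

Kamishima and Ornea \cite{ko} obtained a Vaisman metric from a holomorphic action of $\mathbb C$ by conformal transformations whose lift to the K\"ahler covering is not isometric. Istrati \cite{istrati1} gave a criterion in terms of compact tori of automorphisms. In Theorem \ref{criterion}, we assume neither that the flow is conformal nor that it is relatively compact. Its relative compactness is the main thing to be proved.
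\end{rem}

Let us describe the proof of Theorem \ref{main}. The metric on $-K_X$ defines a finite measure $\mu$ on $X$. If a function on the K\"ahler covering transforms like the K\"ahler form, then its gradient descends to $X$. An index computation gives a nonzero gradient vector field with zero divergence, and a Bochner formula shows that it is holomorphic. Its flow preserves $\mu$, but expands the K\"ahler form of the covering exponentially. We deduce from these two properties that the derivatives of the flow are uniformly bounded. Averaging then gives a Vaisman metric.

We do not know whether there is a similar structure theorem for all strict LCK manifolds of nonnegative Kodaira dimension. The vector fields produced by our method may have poles in that case.

Section \ref{sec2} fixes the notation. We construct the vector field in Section \ref{sec3} and prove the exponential growth in Section \ref{sec4}. In Section \ref{sec5}, we bound the flow and construct the Vaisman metric. The statements above are proved in Section \ref{sec6}, and Section \ref{sec7} contains examples.

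All manifolds are connected and have complex dimension $n\geq2$, except in the auxiliary constructions. The letters $C$ and $c$ denote positive constants which may change from line to line.

\section{Preliminaries}\label{sec2}

From now until the end of Section \ref{sec5}, $X$ is a compact complex manifold with a strict LCK metric $\omega$. We put $\mu_0=\omega^n$. Unless we say otherwise, norms are taken with respect to $\omega$ and $\mu_0$.

\begin{say}[The K\"ahler covering]
Let $\tX\to X$ be the universal covering. We identify tensors on $X$ with their pull-backs. We write $\theta=-df$ on $\tX$. Then
$$
\tom=e^f\omega
$$
is K\"ahler, and every deck transformation changes $f$ by an additive constant. Since $\theta$ is not exact, $f$ takes infinitely many values on each fiber of $\tX\to X$. A function, form, or current $T$ on $\tX$ is called {\em automorphic} if $e^{-f}T$ descends to $X$.

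For a smooth complex-valued function $\alpha$ on $\tX$, we define the $(1,0)$-vector field $Z=\grad\alpha$ by
$$
\iota_Z\tom=i\dbar\alpha .
$$
If $\tom=i\sum\widetilde g_{j\bar k}\,dz_j\wedge d\bar z_k$, this reads $\partial_{\bar k}\alpha=\sum_j\widetilde g_{j\bar k}Z^j$. Hence
\begin{equation}\label{eq-grad}
\bar Z(\alpha)=|Z|^2_{\tom}:=\sum\widetilde g_{j\bar k}Z^j\bar Z^k .
\end{equation}
The vector field $\grad\alpha$ descends to $X$ if and only if $\dbar\alpha$ is automorphic.
\end{say}

\begin{say}[Measures]\label{say-measure}
A singular Hermitian metric on $-K_X$ is the same as a measure $\mu$ which is locally $e^{-\varphi}$ times Lebesgue measure, with $\varphi\in L^1_{\mathrm{loc}}$. Its curvature is $\Ric\mu=i\partial\dbar\varphi$. The assumption of Theorem \ref{main} says that the local weights $\varphi$ are plurisubharmonic and that $\mu(X)<\infty$. We normalize $\mu(X)=1$.

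We call a probability measure $\mu$ {\em admissible} if it is absolutely continuous with respect to $\mu_0$ and $\mu\geq c\mu_0$. The measure just described is admissible because plurisubharmonic functions are locally bounded above.

When $\mu$ is smooth and positive, the divergence of a $(1,0)$-vector field is
$$
\Div_\mu Z=\sum_j(\partial_jZ^j-Z^j\partial_j\varphi).
$$
We have $\int_X\chi\Div_\mu Z\,d\mu=-\int_XZ(\chi)\,d\mu$ for every $\chi\in C^\infty(X)$.
\end{say}

The next formula is classical on K\"ahler manifolds (see \cite{futaki} and \cite{berndtsson}). It remains true here because the norm of $\dbar Z$ is conformally invariant.

\begin{lem}\label{bochner}
Let $\mu$ be a smooth positive volume form. Let $Z$ be a vector field on $X$ whose lift to $\tX$ is $\grad\alpha$ for some $\alpha$. Then
$$
\int_X|\Div_\mu Z|^2d\mu=\int_X|\dbar Z|^2d\mu+\int_X\sum\varphi_{j\bar k}Z^j\bar Z^k\,d\mu .
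$$
\end{lem}

\begin{proof}
The formula $W^j=\sum_k\bar Z^k\partial_{\bar k}Z^j$ defines a vector field $W$ on $X$. Direct differentiation gives
$$
\bar Z(\Div_\mu Z)=\Div_\mu W-\sum\partial_{\bar k}Z^j\,\overline{\partial_{\bar j}Z^k}-\sum\varphi_{j\bar k}Z^j\bar Z^k .
$$
The integral of the left hand side is $-\int_X|\Div_\mu Z|^2d\mu$. At the center of normal coordinates for $\tom$, the matrix $\partial_{\bar k}Z^j=\partial_{\bar k}\partial_{\bar j}\alpha$ is symmetric. So the first sum is $|\dbar Z|^2_{\tom}=|\dbar Z|^2_\omega$.
\end{proof}

We will use the following form of Demailly's regularization theorem. It is valid on every compact Hermitian manifold.

\begin{thm}[\cite{demailly}]\label{regularization}
Let $\gamma$ be a smooth closed real $(1,1)$-form and let $u$ be a quasi-plurisubharmonic function with $\gamma+i\partial\dbar u\geq0$. Then there are smooth functions $u_k$ decreasing to $u$ and uniformly bounded continuous functions $\lambda_k\geq0$ such that
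$$
\gamma+i\partial\dbar u_k\geq-\lambda_k\omega ,
$$
and $\lambda_k(x)\to0$ at every point $x$ where the Lelong number of $u$ is zero. In particular, $\lambda_k\to0$ almost everywhere.
\end{thm}

\begin{say}[Flows]\label{say-flow}
Let $Z$ be a holomorphic vector field on $X$. We denote its flow by $g_t$, $t\in\mathbb C$, so that $\partial_t(\chi\circ g_t)=Z(\chi)\circ g_t$. Let $G_t$ be the lifted flow on $\tX$. It commutes with the deck transformations. Therefore
$$
c_t=f\circ G_t-f
\qquad\text{and}\qquad
\omega_t=e^{-f}G_t^*\tom=e^{c_t}g_t^*\omega
$$
descend to $X$. We have $c_{s+t}=c_t+c_s\circ g_t$ and $dc_t=\theta-g_t^*\theta$. We put
$$
E(t)=\int_X\omega_t\wedge\omega^{n-1},
\qquad
m(t)=\int_X|Z|^2_{\omega_t}\,d\mu_0=\int_Xe^{c_t}\,(|Z|^2\circ g_t)\,d\mu_0 .
$$
Then
\begin{equation}\label{eq-energy}
m\leq CE
\qquad\text{and}\qquad
|\nabla_tE|\leq C(mE)^{1/2}.
\end{equation}
The first inequality is clear. For the second, let $\xi=vZ+\bar v\bar Z$ with $|v|=1$. By Cartan's formula, the derivative of $\omega_t$ in the direction $v$ is $d\iota_\xi\omega_t-\theta\wedge\iota_\xi\omega_t$. By Stokes' theorem, the derivative of $E$ is the integral of $\iota_\xi\omega_t$ against a fixed smooth form. Finally,
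\begin{equation}\label{eq-cs}
\|\iota_\xi\omega_t\|_{L^1}\leq C(mE)^{1/2}
\end{equation}
by the Cauchy--Schwarz inequality. It follows from \eqref{eq-energy} that $\log E$ is Lipschitz on $\mathbb C$.

We say that $Z$ has {\em exponential growth} if
$$
\limsup_{|t|\to\infty}\frac{\log E(t)}{|t|}>0 .
$$

A family of measurable functions $u_t$ is {\em bounded in measure} if $\mu_0\{|u_t|>K\}\to0$ as $K\to\infty$, uniformly in $t$. Suppose that the flow preserves an admissible measure $\mu$. If $u$ is measurable and finite almost everywhere, then the family $u\circ g_t$ is bounded in measure, since
$$
\mu_0\{|u\circ g_t|>K\}\leq C\mu\{|u|>K\}.
$$
\end{say}

\section{Divergence-free gradient vector fields}\label{sec3}

We want to solve $\Div_\mu\grad\alpha=0$ with $\grad\alpha\neq0$. As in Gauduchon's theorem \cite{gauduchon}, a nonzero automorphic solution exists because the operator has index zero and is not surjective. However, this solution might be holomorphic, in which case its gradient vanishes. For this reason we work with a slightly larger space of functions.

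\begin{say}[The space $\mathcal A$]\label{say-A}
Let $\mathcal P$ be the space of functions on $\tX$ of the form
$$
\alpha=e^f\sum_{j=0}^df^ja_j,\qquad d\geq 0,\quad a_j\in C^\infty(X).
$$
The coefficients $a_j$ are uniquely determined by $\alpha$, because $f$ takes infinitely many values on each fiber. We put
$$
N\alpha=e^f\sum_jjf^{j-1}a_j .
$$
The operator $N:\mathcal P\to\mathcal P$ is surjective and its kernel is $e^fC^\infty(X)$. It is defined in the same way on forms, and it commutes with $\dbar$.

Let $\mathcal H\subset\mathcal P$ be the subspace of holomorphic functions. We put
$$
\mathcal A=\{\alpha\in\mathcal P\mid\dbar\alpha\text{ is automorphic}\}=N^{-1}(\mathcal H).
$$
Then $\mathcal H\subset\mathcal A$, and we have an exact sequence
\begin{equation}\label{eq-exact}
0\to e^fC^\infty(X)\to\mathcal A\overset{N}{\longrightarrow}\mathcal H\to0 .
\end{equation}
The elements of $\grad\mathcal A$ are vector fields on $X$. The space $\mathcal A$ is preserved by the lifted flow of any holomorphic vector field on $X$.
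\end{say}

\begin{lem}\label{finite}
The space $\mathcal H$ is finite-dimensional.
\end{lem}

\begin{proof}
For $s\in\mathbb C$ and $a\in C^\infty(X)$, we put
$$
A_sa=e^{-sf}\dbar(e^{sf}a)=\dbar a+sa\,\dbar f .
$$
We first show that $A_1$ or $A_{-1}$ is injective. This is the argument of \cite{vaisman}. Suppose that $A_1a=0$ and $A_{-1}b=0$ with $a,b\neq0$. Then $ab$ is the product of two nonzero holomorphic functions on $\tX$, so it is a nonzero constant. Hence $f'=f+\log|a|$ is pluriharmonic. The metric $\omega'=e^{-f'}\tom$ descends to $X$ and satisfies
$$
i\partial\dbar(\omega'^{\,n-1})=(n-1)^2\,i\partial f'\wedge\dbar f'\wedge\omega'^{\,n-1}.
$$
Integration over $X$ gives $df'=0$. So $\theta=d\log|a|$ is exact, a contradiction.

The operators $B_s=(A_{\bar s})^*A_s:W^{2,2}(X)\to L^2(X)$ are elliptic and depend holomorphically on $s$. One of $B_1$ and $B_{-1}$ is invertible. By the analytic Fredholm theorem, $B_s^{-1}$ is meromorphic on $\mathbb C$. Let $k\geq0$ be its pole order at $s=1$.

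Take $\alpha=e^f\sum_{j\leq d}f^ja_j\in\mathcal H$ with $a_d\neq0$, and put
$$
a(s)=\sum_{j=0}^d j!\,a_j\,(s-1)^{-j-1}.
$$
Then $\alpha$ is the residue of $e^{sf}a(s)$ at $s=1$. The equation $\dbar\alpha=0$ says that $A_sa(s)$ has no pole at $s=1$. Hence
$$
a(s)=B_s^{-1}(A_{\bar s})^*A_sa(s)
$$
has a pole of order at most $k$, that is, $d<k$. So $N^k=0$ on $\mathcal H$. The kernel of $N|_{\mathcal H}$ is isomorphic to $\ker A_1$, which is finite-dimensional. The lemma follows.
\end{proof}

\begin{lem}\label{index}
For every smooth positive volume form $\mu$, there is a nonzero $Z\in\grad\mathcal A$ with $\Div_\mu Z=0$.
\end{lem}

\begin{proof}
Consider $P=\Div_\mu\circ\grad:\mathcal A\to C^\infty(X)$. The operator $a\mapsto P(e^fa)$ has principal part $\sum g^{j\bar k}\partial_j\partial_{\bar k}$. So it is elliptic with real scalar symbol, and its index is zero. By \eqref{eq-exact} and Lemma \ref{finite}, the index of $P$ is $\dim\mathcal H$. Every function in the image of $P$ has integral zero. Therefore $\dim\ker P>\dim\mathcal H$. We take $\alpha\in\ker P\setminus\mathcal H$ and put $Z=\grad\alpha$.
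\end{proof}

\begin{prop}\label{field}
Let $\mu$ be a probability measure with plurisubharmonic local weights, as in \ref{say-measure}. Then there is a nonzero holomorphic vector field $Z\in\grad\mathcal A$ whose flow preserves $\mu$.
\end{prop}

If $\mu$ is smooth, this is immediate from Lemmas \ref{bochner} and \ref{index}. In general we combine the Bochner formula with regularization, a technique used, for example, in \cite{dps}.

\begin{proof}
We write $\mu=e^{-u}\mu_0$ and apply Theorem \ref{regularization} with $\gamma=\Ric\mu_0$. We obtain smooth volume forms $\mu_k$ increasing to $\mu$ with $\Ric\mu_k\geq-\lambda_k\omega$. By dominated convergence, $\int_X\lambda_k\,d\mu\to0$. By Lemma \ref{index}, there are $Z_k\in\grad\mathcal A$ with
$$
\Div_{\mu_k}Z_k=0
\qquad\text{and}\qquad
\int_X|Z_k|^2d\mu_k=1 .
$$
Lemma \ref{bochner} gives
\begin{equation}\label{eq-delta}
\delta_k:=\int_X|\dbar Z_k|^2d\mu_k\leq\int_X\lambda_k|Z_k|^2d\mu_k\leq C.
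\end{equation}

We claim that $\delta_k\to0$. Using a fixed finite atlas, we cover $X$ by coordinate balls $B_i$ of small radius $r$ such that the doubled balls $2B_i$ have overlap bounded independently of $r$. The complex Hessians of the local weights of $\mu_k$ are uniformly bounded below. We add $|z|^2/r^2$ to the weight on $2B_i$ and apply H\"ormander's $L^2$ estimate \cite{hormander} to each component of $\dbar Z_k$. This gives a decomposition $Z_k=H_{ik}+V_{ik}$ on $2B_i$, where $H_{ik}$ is holomorphic and
$$
\int_{2B_i}|V_{ik}|^2d\mu_k\leq Cr^2\int_{2B_i}|\dbar Z_k|^2d\mu_k .
$$
Here $C$ is independent of $r$ and $k$. Since $\mu_k\geq\mu_1$, the $H_{ik}$ are bounded in $L^2(2B_i,\mu_0)$. Hence $|H_{ik}|\leq C_r$ on $B_i$, where $C_r$ denotes a constant independent of $k$. Now \eqref{eq-delta} yields
$$
\delta_k\leq Cr^2\delta_k+C_r\int_X\lambda_k\,d\mu .
$$
We fix $r$ with $Cr^2\leq1/2$, and the claim follows.

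After passing to a subsequence, $H_{ik}$ converges uniformly on $B_i$ for every $i$. Since $V_{ik}\to0$ in $L^2(\mu_0)$, the limits glue to a holomorphic vector field $Z$. We have
$$
\int_X|Z_k-Z|^2d\mu_k\to0 .
$$
Thus $\int_X|Z|^2d\mu=1$. For $\chi\in C^\infty(X)$, we have
$$
\int_XZ(\chi)\,d\mu=\lim_k\int_XZ_k(\chi)\,d\mu_k=0 .
$$
By conjugation, the same holds for $\bar Z$. So the flow preserves $\mu$.

It remains to see that $Z\in\grad\mathcal A$. Choose $\alpha_1,\dots,\alpha_l\in\mathcal A$ which form a basis modulo $e^fC^\infty(X)$. The forms $\iota_{Z_k}\omega$ belong to
$$
A_1\bigl(W^{1,2}(X)\bigr)+\sum_j\mathbb C\,e^{-f}\dbar\alpha_j .
$$
This subspace is closed in $L^2$ because $A_1$ has injective symbol. So it contains $\iota_Z\omega$. The corresponding element of $W^{1,2}(X)$ is smooth by elliptic regularity.
\end{proof}

\section{Exponential growth}\label{sec4}

On a compact K\"ahler manifold, a gradient vector field with zero divergence vanishes, as we see by integrating \eqref{eq-grad}. In this section, we show that a version of this argument works in our setting unless the flow has exponential growth.

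\begin{prop}\label{growth}
Let $Z\in\grad\mathcal A$ be a nonzero holomorphic vector field whose flow preserves an admissible measure $\mu$. Then $Z$ has exponential growth.
\end{prop}

The following lemma is needed to control the contribution of the zeros of $Z$.

\begin{lem}\label{sobolev}
There are $p>1$ and a relatively compact open subset $U\subset\tX$ mapping onto $X$ such that
$$
\|u\|_{L^p(U)}\leq C\bigl(\|u\|_{L^1(U)}+\|\dbar u\|_{L^1(U)}\bigr)
$$
for every $u\in\mathcal A$.
\end{lem}

\begin{proof}
Fix $p$ with $1<p<2n/(2n-1)$. The Bochner--Martinelli kernel is locally in $L^p$. By a partition of unity, we get
\begin{equation}\label{eq-bm}
\|a\|_{L^p(X)}\leq C\bigl(\|a\|_{L^1(X)}+\|\dbar a\|_{L^1(X)}\bigr)
\end{equation}
for $a\in C^\infty(X)$.

Let $\alpha_1,\dots,\alpha_l$ be a basis of $\mathcal A$ modulo $e^fC^\infty(X)$. If $U$ is relatively compact and maps onto $X$, then $e^fL^1(X)$ is a closed subspace of $L^1(U)$. The linear combinations of the $\alpha_j$ whose restrictions lie in this subspace form a finite-dimensional space which decreases as $U$ grows. The intersection of these spaces is zero. So we can choose $U$ for which the space is zero.

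Then, for $u=e^fa+\sum b_j\alpha_j$, we have
$$
\sum|b_j|+\|a\|_{L^1(X)}\leq C\|u\|_{L^1(U)} .
$$
Consequently $\|\dbar a\|_{L^1(X)}\leq C(\|u\|_{L^1(U)}+\|\dbar u\|_{L^1(U)})$. We conclude by \eqref{eq-bm}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{growth}]
Suppose that $Z$ does not have exponential growth. Then $E(t)$ and $m(t)$ are $O(e^{\varepsilon|t|})$ for every $\varepsilon>0$. We write $Z=\grad\alpha$ with $\alpha\in\mathcal A$, and put $u_t=\alpha\circ G_t\in\mathcal A$. Let $U$ and $p$ be as in Lemma \ref{sobolev}.

\medskip
\noindent{\bf Step 1.} We show that the functions
$$
Q_t=\frac{|u_t|}{|Z|^2_{\tom}\circ G_t}
$$
are bounded in measure on $U$.

By \ref{say-flow}, the functions $|Z|^{-2}\circ g_t$ are bounded in measure. If $\mathcal H=0$, then $\alpha$ is automorphic and $Q_t\leq C|Z|^{-2}\circ g_t$. So we may assume that $\mathcal H\neq0$.

In this case, the finite-dimensional space of automorphic holomorphic functions is nonzero, and $Z$ acts on it. Let $e^fb$ be an eigenvector, with eigenvalue $\lambda$. Then
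$$
c_t-\operatorname{Re}(\lambda t)=\log|b|-\log|b|\circ g_t
$$
almost everywhere. So the left hand side is bounded in measure. This implies $m(t)\geq ce^{\operatorname{Re}(\lambda t)}$, and hence $\lambda=0$. Thus $c_t$ is bounded in measure. For some $d$, we have $|\alpha|\leq C(1+|f|)^de^f$. Therefore
$$
Q_t\leq C(1+|c_t|)^d\,|Z|^{-2}\circ g_t
$$
on $U$, which proves our assertion.

\medskip
\noindent{\bf Step 2.} We put $S(t)=\int_Uu_t\,d\mu_0$. By \eqref{eq-grad},
\begin{equation}\label{eq-S1}
\frac{\partial S}{\partial\bar t}=\int_Ue^f|Z|^2_{\omega_t}\,d\mu_0\geq c\,m(t).
\end{equation}
We show that for every $\eta>0$ there is a constant $K_\eta$ such that
\begin{equation}\label{eq-S2}
|S|\leq K_\eta\,m+\eta\,(mE)^{1/2}.
\end{equation}

Since $i\dbar u_t=e^f\iota_Z\omega_t$, inequality \eqref{eq-cs} gives $\|\dbar u_t\|_{L^1(U)}\leq C(mE)^{1/2}$. Given $\delta>0$, Step 1 provides $K$ such that $\{Q_t>K\}$ has measure at most $\delta$ for all $t$. The integral of $|u_t|$ over $\{Q_t\leq K\}$ is at most $CKm(t)$. On the complement, we use H\"older's inequality and Lemma \ref{sobolev}. We get
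$$
\|u_t\|_{L^1(U)}\leq CKm+C\delta^{1-1/p}\bigl(\|u_t\|_{L^1(U)}+(mE)^{1/2}\bigr).
$$
Taking $\delta$ small, we obtain \eqref{eq-S2}.

\medskip
\noindent{\bf Step 3.} Let $q(r)$ and $F(r)^2$ be the averages of $m$ and $E$ on the circle $|t|=r$. By \eqref{eq-energy}, $|F'|\leq Cq^{1/2}$. We put
$$
I(\varepsilon)=\int_0^\infty q(r)e^{-\varepsilon r}r\,dr .
$$
This is finite and positive. We show that there are arbitrarily small $\varepsilon>0$ for which
\begin{equation}\label{eq-hardy}
\varepsilon^2\int_0^\infty F(r)^2e^{-\varepsilon r}r\,dr\leq C\,I(\varepsilon),
\end{equation}
with $C$ independent of $\varepsilon$.

First, $q$ is bounded below by a positive constant. Indeed, $c_{-t}\circ g_t=-c_t$. So $\mu\{c_s\geq0\}\geq1/2$ for $s=t$ or $s=-t$. Choose $\delta>0$ with $\mu\{|Z|<\delta\}\leq1/4$. Then
$$
\{c_s\geq0,\ |Z|\circ g_s\geq\delta\}
$$
has $\mu$-measure at least $1/4$. By absolute continuity, its $\mu_0$-measure is at least $c$. Hence $m(t)+m(-t)\geq c$.

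We put $J(r)=\int_0^rq(s)s\,ds$. Then $J(r)/r\to\infty$. So there are arbitrarily large $R$ such that
$$
J(r)/r\leq J(R)/R\qquad\text{for all }0<r\leq R.
$$
Fix such an $R$ with $J(R)\geq1$, and put $\varepsilon=2/R$. By the Cauchy--Schwarz inequality on the intervals $[2^{-j-1}R,2^{-j}R]$,
$$
\sup_{r\leq R}F(r)\leq F(0)+C\sum_{j\geq0}J(2^{-j}R)^{1/2}\leq CJ(R)^{1/2}\leq CI(\varepsilon)^{1/2}.
$$
This bounds the part of \eqref{eq-hardy} over $[0,R]$.

Let $Y=\int_R^\infty F^2e^{-\varepsilon r}r\,dr$. Integration by parts gives
$$
\int_R^\infty(\varepsilon r-1)F^2e^{-\varepsilon r}dr=Re^{-2}F(R)^2+2\int_R^\infty FF'e^{-\varepsilon r}r\,dr .
$$
Since $\varepsilon r-1\geq\varepsilon r/2$ for $r\geq R$, we obtain
$$
\varepsilon^2Y\leq CI(\varepsilon)+CI(\varepsilon)^{1/2}(\varepsilon^2Y)^{1/2}.
$$
Thus $\varepsilon^2Y\leq CI(\varepsilon)$, and \eqref{eq-hardy} follows.

\medskip
\noindent{\bf Step 4.} Take $\varepsilon$ as in Step 3. We multiply \eqref{eq-S1} by $e^{-\varepsilon|t|}$ and integrate by parts over $\mathbb C$. There is no boundary term because $S$ grows subexponentially by \eqref{eq-S2}. Using \eqref{eq-S2}, the Cauchy--Schwarz inequality, and \eqref{eq-hardy}, we find
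$$
I(\varepsilon)\leq C\varepsilon\int_{\mathbb C}|S(t)|e^{-\varepsilon|t|}\leq C(\varepsilon K_\eta+\eta)\,I(\varepsilon).
$$
The constant $C$ is independent of $\eta$ and $\varepsilon$. We first choose $\eta$ small and then $\varepsilon$ small. This is a contradiction.
\end{proof}

\section{Boundedness of the flow}\label{sec5}

In this section, $Z$ need not be a gradient.

\begin{prop}\label{vaisman}
Let $Z$ be a holomorphic vector field with exponential growth whose flow preserves an admissible measure $\mu$. Then $X$ admits a Vaisman metric whose Lee form is cohomologous to $\theta$.
\end{prop}

We first show that $c_t$ is linear in $t$ up to a measurable coboundary. We use a fixed point argument in a cone of currents, in the spirit of Krein and Rutman \cite{kr}.

\begin{lem}\label{eigen}
Under the assumptions of Proposition \ref{vaisman}, there are a nonzero $\mathbb R$-linear function $\ell:\mathbb C\to\mathbb R$ and a measurable function $\psi$ on $X$, finite almost everywhere, such that for every $t$
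$$
c_t-\ell(t)=\psi-\psi\circ g_t
$$
almost everywhere. In particular, $c_t-\ell(t)$ is bounded in measure.
\end{lem}

\begin{proof}
Since $\log E$ is Lipschitz, there is a unit complex number $v$ with $\limsup_{s\to+\infty}s^{-1}\log E(sv)>0$. After replacing $Z$ with $vZ$, we have
\begin{equation}\label{eq-diverge}
\int_0^\infty e^{-\varepsilon s}E(s)\,ds=\infty
\end{equation}
for some $\varepsilon>0$. We put $\xi=Z+\bar Z$.

Let $\mathcal C$ be the cone of closed positive automorphic $(1,1)$-currents $T$ on $\tX$ such that $L_\xi T\geq\varepsilon T$. It is weakly closed, convex, and preserved by every $G_t^*$. We define the mass of $T$ by $\|T\|=\int_Xe^{-f}T\wedge\omega^{n-1}$. The elements of $\mathcal C$ of mass one form a compact convex set.

This set is not empty. Indeed, the forms $T_R=\int_0^Re^{-\varepsilon s}G_s^*\tom\,ds$ satisfy
$$
L_\xi T_R-\varepsilon T_R=e^{-\varepsilon R}G_R^*\tom-\tom\geq-\tom ,
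$$
and $\|T_R\|\to\infty$ by \eqref{eq-diverge}. So every limit of $T_R/\|T_R\|$ lies in $\mathcal C$.

Let $t_1,t_2,\dots$ be dense in $\mathbb C$. We apply the Schauder--Tychonoff theorem to $T\mapsto G_{t_1}^*T/\|G_{t_1}^*T\|$. It shows that $\mathcal C$ meets some eigenspace of $G_{t_1}^*$ in a nonzero cone. This subcone is again closed, convex, and preserved by all $G_t^*$. We repeat the argument with $t_2,t_3,\dots$. By compactness and continuity, we get a nonzero $T\in\mathcal C$ with
$$
G_t^*T=e^{\ell(t)}T\qquad\text{for all }t\in\mathbb C,
$$
where $\ell(t)=\kappa t+\bar\kappa\bar t$ for some $\kappa\in\mathbb C$. We have $\ell(1)\geq\varepsilon$, so $\kappa\neq0$.

Write $T=i\sum T_{j\bar k}\,dz_j\wedge d\bar z_k$ and consider the nonnegative distribution
$$
\Phi=\sum T_{j\bar k}Z^j\bar Z^k .
$$
We have $L_ZT=\kappa T$ and $L_{\bar Z}T=\bar\kappa T$. Since $T$ is closed and $Z$ is holomorphic, Cartan's formula gives
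\begin{equation}\label{eq-potential}
\kappa T=\partial\iota_ZT,\qquad
\bar\kappa\,\iota_ZT=i\dbar\Phi,\qquad
|\kappa|^2T=i\partial\dbar\Phi .
\end{equation}
So $\Phi$ is a nonzero automorphic plurisubharmonic function, and $\Phi\circ G_t=e^{\ell(t)}\Phi$.

Near a point where $Z\neq0$, choose coordinates $(w,z)\in\mathbb C\times\mathbb C^{n-1}$ with $Z=\partial/\partial w$. Then $\Phi=|e^{\kappa w}|^2\Psi(z)$. By translation in $w$, this expression is plurisubharmonic for all $w\in\mathbb C$. Substituting linear functions of $z$ for $w$, we see that $|e^{h}|^2\Psi$ is plurisubharmonic for every complex linear function $h$. By the standard criterion for logarithmic plurisubharmonicity, $\log\Psi$ is plurisubharmonic or identically $-\infty$.

The complement of the zero set of $Z$ in $\tX$ is connected, and $\Phi\neq0$. Hence $\Phi>0$ almost everywhere. The function $\psi=\log\Phi-f$ descends to $X$ and has the required property.
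\end{proof}

The next lemma bounds the derivative of the flow at the points where the conformal factor is close to its maximum. Its last step is a version of Gromov's Schwarz lemma \cite{gromov}.

\begin{lem}\label{schwarz}
Let $Z$ be any holomorphic vector field, and put $M(s)=\max_Xc_s$ for real $s$. For every $\Lambda>0$ there is a constant $C(\Lambda)$ with the following property. If $t\geq0$ and $x\in X$ satisfy
$$
1+\int_0^te^{M(s)/2}ds\leq\Lambda e^{c_t(x)/2},
$$
then $|Dg_t(x)|\leq C(\Lambda)$.
\end{lem}

\begin{proof}
Since $X$ is compact, every point of $\tX$ is the center of a coordinate unit ball on which $\omega$ is uniformly comparable to the Euclidean metric and the oscillation of $f$ is uniformly bounded. Let $\tilde x$ be a lift of $x$, and put $\widehat\omega=e^{-f(\tilde x)}\tom$. Let $D_r\subset\mathbb C$ denote the disc of radius $r$. Let $h:D_1\to\tX$ be any linear unit disc in the coordinate ball centered at $\tilde x$, and put $h_s=G_s\circ h$. It is enough to bound $h_t'(0)$.

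For small $r>0$, take a logarithmic cut-off function $\chi$ with values in $[0,1]$, equal to one on $D_r$ and supported in $D_{\sqrt r}$, such that
$$
\|d\chi\|^2_{L^2}\leq C/\log(1/r).
$$
We put $y(s)=\int\chi^2h_s^*\widehat\omega$ and $\xi=Z+\bar Z$. Since $\widehat\omega$ is closed,
$$
y'(s)=-2\int\chi\,d\chi\wedge h_s^*(\iota_\xi\widehat\omega).
$$
On $h_s(D_1)$, we have $|\xi|^2_{\widehat\omega}\leq Ce^{M(s)}$. Since $h_s$ is holomorphic, its area density is a constant multiple of its energy density. So the Cauchy--Schwarz inequality gives
$$
|y'(s)|\leq Ce^{M(s)/2}\|d\chi\|_{L^2}\,y(s)^{1/2}.
$$
We also have $y(0)\leq Cr$. By our assumption,
$$
y(t)\leq\frac{C\Lambda^2e^{c_t(x)}}{\log(1/r)}.
$$

Let $B$ be the coordinate unit ball centered at $h_t(0)$. On $B$, the form $\widehat\omega$ is at least $ce^{c_t(x)}$ times the Euclidean form. Thus the part of $h_t|_{D_r}$ which lies in $B$ has Euclidean area at most
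$$
\delta=C\Lambda^2/\log(1/r).
$$
We claim that $h_t(D_{r/2})\subset B$ if $\delta$ is smaller than an absolute constant.

By the length--area inequality, there is $\rho\in(r/2,r)$ such that the part of the loop $h_t(\partial D_\rho)$ in $B$ has length at most $C\sqrt\delta<1/4$. So the loop misses the sphere of radius $R$ for some $R\in(1/4,1/2)$. If the loop lies outside this sphere, then $h_t|_{D_\rho}$ is proper over the ball of radius $R$ and passes through its center. Lelong's inequality then gives $\delta\geq\pi R^2$, which is impossible.

Hence the loop lies in the ball of radius $1/2$. If $h_t(D_\rho)\not\subset B$, then $h_t(D_\rho)$ contains a point of the sphere of radius $3/4$. The map $h_t|_{D_\rho}$ is proper over the ball of radius $1/4$ around that point, and Lelong's inequality again gives a contradiction. This proves the claim.

We can therefore choose $r$, depending only on $\Lambda$, such that $h_t(D_{r/2})\subset B$. Cauchy's estimate bounds $h_t'(0)$.
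\end{proof}

\begin{lem}\label{bounded}
Under the assumptions of Proposition \ref{vaisman}, the functions $|c_t-\ell(t)|$ and $|Dg_t|$ are bounded on $X$, uniformly in $t\in\mathbb C$.
\end{lem}

\begin{proof}
There is a real basis $v_1,v_2$ of $\mathbb C$ with $\ell(v_1)=\ell(v_2)=1$. By the group law, it is enough to treat each line $\mathbb Rv_j$. After rescaling $Z$, we may thus assume that $t$ is real and that $\ell(t)=t$.

We first bound $M(t)-t$ from above for $t\geq0$. It is enough to consider those $t$ for which
$$
M(s)-s\leq M(t)-t\qquad\text{for all }s\in[0,t].
$$
For such $t$, we have $M(t)\geq0$ and $\int_0^te^{M(s)/2}ds\leq2e^{M(t)/2}$. By Lemma \ref{schwarz}, $|Dg_t|$ is uniformly bounded on the set $\{c_t\geq M(t)-1\}$. Hence so is $dc_t=\theta-g_t^*\theta$. It follows that this set contains a ball of fixed radius around a maximum point of $c_t$. Since $c_t-t$ is bounded in measure by Lemma \ref{eigen}, we conclude that
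\begin{equation}\label{eq-upper}
c_t-t\leq C_1\qquad\text{for all }t\geq0 .
\end{equation}

For the lower bound, fix $t>0$. We apply the Poincar\'e recurrence theorem to $g_t$ and the sets $\{j\leq\psi<j+1\}$. For almost every $x$, it gives an integer $k\geq1$ with $\psi(g_{kt}x)\leq\psi(x)+1$. By Lemma \ref{eigen} and \eqref{eq-upper}, applied with the time $(k-1)t$,
$$
\psi(g_tx)\leq\psi(g_{kt}x)+C_1\leq\psi(x)+C_1+1 .
$$
So $c_t-t\geq-C_1-1$ almost everywhere, and hence everywhere by continuity. Thus $|c_t-t|$ is bounded for $t\geq0$. The identity $c_{-t}\circ g_t=-c_t$ gives the same bound for $t\leq0$.

Now Lemma \ref{schwarz} applies with a single $\Lambda$ to all $x$ and all $t\geq0$. So the maps $g_t$, $t\geq0$, have a common Lipschitz constant. Choose $s_j\to\infty$ such that $r_j=s_{j+1}-s_j\to\infty$ and $g_{s_j}$ converges uniformly to a map $g$. The map $g$ preserves $\mu$, which has full support. So $g$ is surjective. From $g_{r_j}\circ g_{s_j}=g_{s_{j+1}}$, we get $g_{r_j}\circ g\to g$ uniformly. Hence $g_{r_j}\to\mathrm{id}$. For $t>0$, the map $g_{-t}=\lim_jg_{r_j-t}$ therefore has the same Lipschitz bound.
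\end{proof}

It remains to average the metric. The last part of the following proof is the argument behind the theorem of Kamishima and Ornea \cite{ko}.

\begin{proof}[Proof of Proposition \ref{vaisman}]
After rescaling $Z$, we may assume that $\ell(t)=t+\bar t$. Consider the automorphic K\"ahler forms
$$
e^{-\ell(t)}G_t^*\tom=e^f\cdot e^{c_t-\ell(t)}g_t^*\omega .
$$
By Lemma \ref{bounded}, Cauchy's estimates, and the formula for $dc_t$, the forms $e^{c_t-\ell(t)}g_t^*\omega$ are bounded in $C^\infty$ and bounded below by $c\omega$. We average over the discs $|t|\leq R$ and take a convergent subsequence as $R\to\infty$. The limit is an automorphic K\"ahler form $\Omega$ on $\tX$ with
\begin{equation}\label{eq-Omega}
G_t^*\Omega=e^{t+\bar t}\,\Omega .
\end{equation}

Let $\mathsf g$ be the Riemannian metric of $\Omega$, with Levi-Civita connection $\nabla$. Let $\xi=Z+\bar Z$ and $\xi'=iZ-i\bar Z$. Then $L_\xi\mathsf g=2\mathsf g$ and $L_{\xi'}\Omega=0$. The one-form $\mathsf g(\xi,\cdot)$ is a constant multiple of $\iota_{\xi'}\Omega$, so it is closed. Hence $\nabla\xi=\mathrm{id}$. The vector field $\xi$ has no zero, since at a zero we would have $c_t=0$ for all $t$, contrary to Lemma \ref{bounded}.

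The function $\rho^2=\mathsf g(\xi,\xi)$ is positive and automorphic, and $d\rho^2=2\mathsf g(\xi,\cdot)$. The metric $\mathsf g'=\rho^{-2}\mathsf g$ descends to an LCK metric on $X$. Its Lee form $-2\,d\log\rho$ is cohomologous to $\theta$. For $\mathsf g'$, the vector field $\xi$ is Killing, and its dual one-form is the closed form $d\log\rho$. Therefore $d\log\rho$ is parallel and nonzero. So $\mathsf g'$ is Vaisman.
\end{proof}

\section{Proofs of the main results}\label{sec6}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\mu$ be the admissible measure defined by the metric on $-K_X$ (see \ref{say-measure}). Proposition \ref{field} gives a nonzero holomorphic vector field $Z\in\grad\mathcal A$ whose flow preserves $\mu$. It has exponential growth by Proposition \ref{growth}. We conclude by Proposition \ref{vaisman}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-cy}]
The bundle $-K_X$ has a smooth flat Hermitian metric. So $X$ admits a Vaisman metric by Theorem \ref{main}. The other assertions follow from the theorem of Istrati \cite{istrati2} quoted in Section \ref{sec1}.
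\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-klt}]
For some positive integer $k$, there is a meromorphic section $\sigma$ of $kK_X$ with divisor $-k\Delta$. The measure $|\sigma|^{2/k}$ has plurisubharmonic local weights because $\Delta$ is effective. It has finite mass because $(X,\Delta)$ is kawamata log terminal. Thus Theorem \ref{main} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-symp}]
Let $\sigma$ be the holomorphic symplectic form. Then $K_X$ is trivial. Suppose that the LCK metric is strict. We take $Z$ and $\Omega$ as in \eqref{eq-Omega}, and put $\Phi=|Z|^2_\Omega>0$. The identities \eqref{eq-potential} hold with $T=\Omega$ and $\kappa=1$. Hence
$$
\beta:=i\partial\dbar\log\Phi=\frac{\Omega}{\Phi}-\frac{i\partial\Phi\wedge\dbar\Phi}{\Phi^2}
$$
is semipositive with kernel $\mathbb CZ$, by the Cauchy--Schwarz inequality. Since $\dbar\log\Phi$ descends to $X$, the form $\beta$ is exact on $X$. As $n\geq3$, Stokes' theorem gives
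$$
\int_X\sigma\wedge\bar\sigma\wedge\beta^{n-2}=0 .
$$
At a given point, choose coordinates with $Z=\partial/\partial z_1$ and $\beta=i\sum_{j\geq2}dz_j\wedge d\bar z_j$. The integrand is then a positive multiple of $\sum_{j\geq2}|\sigma_{1j}|^2$. So $\iota_Z\sigma=0$ everywhere. This contradicts the nondegeneracy of $\sigma$. Therefore the Lee form is exact and $X$ is K\"ahler.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
We normalize $\mu(X)=1$ and put $b=\int_X\theta(Z)\,d\mu$. Since $\mu$ is invariant and $b\neq0$, the form $\theta$ is not exact. Differentiating in $t$, we find
$$
\int_Xc_t\,d\mu=-2\operatorname{Re}(bt).
$$
Since $\mu$ is comparable to $\omega^n$, we have $\omega_t^n\geq ce^{nc_t}\omega^n$. The inequality of arithmetic and geometric means and Jensen's inequality give
$$
E(t)\geq c\int_Xe^{c_t}d\mu\geq ce^{-2\operatorname{Re}(bt)}.
$$
So $Z$ has exponential growth, and Proposition \ref{vaisman} applies.
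\end{proof}

\section{Examples}\label{sec7}

The first example is standard. It shows that strict LCK manifolds satisfying our assumptions exist in every dimension.

\begin{ex}
Let $Y$ be a projective manifold of dimension $n-1$ and let $A$ be an ample line bundle on $Y$ with a positively curved metric. Let $A^\times$ be the complement of the zero section in $A^{-1}$. We put
$$
X=A^\times/(v\sim2v),
$$
and denote the projection by $\pi:X\to Y$. The form $i\partial\dbar|v|^2/|v|^2$ is a Vaisman metric on $X$, and $K_X=\pi^*K_Y$. So $K_X$ is trivial if $K_Y$ is trivial, and $-K_X$ is semipositive if $Y$ is Fano. An elliptic curve $Y$ gives a Kodaira surface, and $(Y,A)=(\mathbb P^{n-1},\mathcal O(1))$ gives a Hopf manifold. In these examples, the gradient of $\alpha=|v|^2$ is the Euler vector field along the fibers.
\end{ex}

The second example shows that the integrability assumption in Theorem \ref{main} is necessary, and that Corollary \ref{cor-klt} does not extend to log canonical pairs.

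\begin{ex}\label{ex-lc}
Let $H=(\mathbb C^2\setminus\{0\})/(z\sim2z)$. Let $F_1$ and $F_2$ be two distinct fibers of the elliptic fibration $H\to\mathbb P^1$. Then $K_H+F_1+F_2\sim0$. Let $X$ be the blow-up of $H$ at a point of $F_1$, and let $\Delta$ be the strict transform of $F_1+F_2$. The divisor $\Delta$ is smooth and
$$
K_X+\Delta\sim0 .
$$
Thus $(X,\Delta)$ is a log canonical Calabi--Yau pair, and $-K_X$ has a singular metric with semipositive curvature current.

The blow-up of an LCK manifold at a point is LCK (see \cite{tricerri}). Every LCK metric on $X$ is strict because $b_1(X)=1$. On the other hand, the topological Euler characteristic of $X$ is one. So $X$ has no nowhere vanishing one-form, and in particular no Vaisman metric.
\end{ex}

\end{document}
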